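\documentclass[11pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem}

\newtheorem{mainthm}{Theorem}
\renewcommand{\themainthm}{\Alph{mainthm}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\Cl}{\operatorname{Cl}}
\newcommand{\V}{\mathbf V}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Fp}{\mathbb F_p}
\newcommand{\cP}{\mathcal P}
\newcommand{\nil}{\mathrm{nil}}
\newcommand{\step}[1]{\medskip\noindent\textbf{#1}}

\title{Computing pro-$p$ and pro-nilpotent closures in limit groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give an algorithm that computes the pro-$p$ closure and the pro-nilpotent
closure of any finitely generated subgroup of any limit group. Pro-$p$ closures
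were known to be computable in free groups and in closed orientable surface
groups, and pro-nilpotent closures in free groups. More generally, for every
nontrivial extension-closed pseudovariety $\V$ of finite groups, we prove that
the pro-$\V$ closure of a finitely generated subgroup of a limit group is
finitely generated and inherits its own pro-$\V$ topology. The main tool is an
analogue for limit groups of Takahasi's finiteness theorem.
\end{abstract}

\maketitle

\section{Introduction}

A \emph{pseudovariety} $\V$ is a class of finite groups closed under subgroups,
quotients and finite direct products. The normal subgroups $N$ of a group $G$
with $G/N\in\V$ form a neighbourhood basis of $1$ for the \emph{pro-$\V$
topology} of $G$. We write $\Cl_\V(H,G)$ for the closure of a subgroup $H$. For
the pseudovarieties of finite $p$-groups and finite nilpotent groups we write
$\Cl_p$ and $\Cl_\nil$.

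A \emph{limit group} is a finitely generated group in which every finite subset
is mapped injectively by some homomorphism to a free group. Examples are the
finitely generated free and free abelian groups, all closed orientable surface
groups, the closed non-orientable surface groups of Euler characteristic at most
$-2$, and doubles of free groups along maximal cyclic subgroups. The class is
closed under free products and finitely generated subgroups.

\subsection*{Previous results}
Let $H$ be a finitely generated subgroup of $G$.
\begin{itemize}[leftmargin=2em]
\item For $G$ free, Ribes and Zalesskii \cite{RZ} proved that $\Cl_\V(H,G)$ is
finitely generated when $\V$ is extension-closed, and gave an algorithm computing
$\Cl_p(H,G)$. Margolis, Sapir and Weil \cite{MSW} gave a polynomial-time version
and computed $\Cl_\nil(H,G)$.
\item For $G$ a closed orientable surface group of genus at least $2$, Dang and
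Wu \cite{DW} recently gave an algorithm computing a finite generating set of
$\Cl_p(H,G)$.
\item For $G$ a limit group, Wilton \cite{W} proved that $H$ is closed in the
full profinite topology. This does not determine closures in coarser topologies
such as the pro-$p$ topology.
\end{itemize}

\subsection*{New results}

\begin{mainthm}\label{thm:A}
There is an algorithm which, given a finite presentation of a limit group $G$,
finitely many words generating a subgroup $H$, and a prime $p$, outputs finite
generating sets and finite presentations of $\Cl_p(H,G)$ and of
$\Cl_\nil(H,G)$.
\end{mainthm}

The main theorem of \cite{DW} is the case of $\Cl_p$ in an orientable surface
group. Theorem~\ref{thm:A} rests on the following structure theorem, which also
covers, for instance, the pro-solvable topology.

\begin{mainthm}\label{thm:B}
Let $\V$ be an extension-closed pseudovariety containing a nontrivial group. Let
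$H$ be a finitely generated subgroup of a limit group $G$, and put
$L=\Cl_\V(H,G)$. Then $L$ is finitely generated, and the pro-$\V$ topology of $G$
induces on $L$ the pro-$\V$ topology of $L$.
\end{mainthm}

In particular, the closure of $H$ in the pro-$\V$ completion of $G$ is the
pro-$\V$ completion of a limit group. To our knowledge, even the finite
generation of pro-$p$ closures in limit groups is new. The pro-nilpotent part of
Theorem~\ref{thm:A}, and Theorem~\ref{thm:B} for general $\V$, appear to be new
already for surface groups. Neither theorem extends to residually free groups
(Section~\ref{sec:sharp}). Our algorithm is a terminating search, and we claim no
bound on its running time.

The method of \cite{DW} is to cut a finite cover of the surface along a curve,
which places $H$ in a closed free subgroup. In a limit group, subgroups of
infinite index need not be free, so a different argument is needed. Takahasi
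\cite{T} proved that a finitely generated subgroup $H$ of a free group has a
finite list of finitely generated overgroups such that every overgroup of $H$ has
a member of the list as a free factor. We prove the following analogue, where
$b_1$ denotes the first rational Betti number.

\begin{mainthm}\label{thm:C}
Let $H$ be a finitely generated subgroup of a limit group $G$, and let $r\ge1$.
There are finitely many finitely generated subgroups $J_1,\dots,J_k$ containing
$H$ with the following property. Every finitely generated $M$ with
$H\le M\le G$ and $b_1(M)\le r$ acts on a tree with abelian edge stabilisers and
with some $J_i$ as a vertex stabiliser.
\end{mainthm}

Related finiteness theorems, for isomorphism and conjugacy classes of subgroups
of bounded rank, are due to Kapovich--Weidmann \cite{KW} and Weidmann--Weller
\cite{WW}. We do not use them. Our proof is an induction over extensions of
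centralisers. The idea of carrying a finite family of abelian subgroups through
such an induction comes from Wilton \cite{W}.

To prove Theorem~\ref{thm:B}, we show that every open subgroup containing $H$
contains a closed overgroup $M$ of $H$ with $b_1(M)$ bounded in terms of $H$. If
the open subgroup is small enough, the group $J_i$ attached to $M$ lies in $L$.
A fold then exhibits $L$ itself as a vertex group of $M$. This yields a finite
certificate that $L$ is closed, and the algorithm searches for such a
certificate.

\section{Preliminaries}

\subsection{Limit groups}
Maximal abelian subgroups are understood to be nontrivial. A subgroup $Q\le K$ is
\emph{root-closed} if $g\in K$, $n\ge1$ and $g^n\in Q$ imply $g\in Q$. We use the
following known results.

\begin{enumerate}[label=(L\arabic*),leftmargin=3em]
\item\label{L1} Limit groups are finitely presented and torsion-free, and roots
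in them are unique. Their abelian subgroups are finitely generated. The
centraliser of a nontrivial element is maximal abelian, and maximal abelian
subgroups are malnormal. See \cite{CG}. It follows that maximal abelian subgroups
and retracts are root-closed, and that distinct maximal abelian subgroups
intersect trivially.
\item\label{L2} If $P$ is a maximal abelian subgroup of a limit group $A$, the
\emph{extension of centralisers} $A*_P(P\times\Z^n)$ is a limit group. Every
limit group embeds in a group obtained from a finitely generated free group by
finitely many extensions of centralisers \cite{KM}; see also \cite{CG}.
\item\label{L3} Given a finite presentation of a limit group, one can decide
membership in finitely generated subgroups \cite{W} and compute finite
presentations of them \cite{GW}. One can also compute finite generating sets of
centralisers of elements, and of intersections of two finitely generated
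subgroups \cite{KMRS}. (An embedding as in \ref{L2}, which \cite{KMRS} uses, can
be found from the presentation \cite{GW}.)
\end{enumerate}
Statement \ref{L3} is needed only in Section~\ref{sec:alg}.

\subsection{Trees}
We use Bass--Serre theory \cite{S} freely. Actions on trees are without
inversions, and $M_x$ is the stabiliser of $x$ in $M$. If $M$ is finitely
generated, the convex hull of finitely many orbits has finite quotient. If
moreover the edge stabilisers are finitely generated, then so are the vertex
stabilisers.

An $M$-forest is \emph{coloured} if its vertices are $M$-invariantly coloured
black and white so that every edge has one endpoint of each colour. To
\emph{fold} two edges with a common white endpoint is to identify them, together
with their black endpoints. Folding an $M$-invariant family of such pairs gives a
coloured $M$-forest with the same white vertices and the same set of components.
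Indeed, a single fold turns a tree into a tree, and a cycle in the final graph
would already be present after finitely many folds.

\subsection{ICE groups}
We use the following variant of iterated centraliser extensions.

\begin{definition}
The trivial group is an \emph{ICE group} of height $0$. Let $A$ be an ICE group
of height $k$. Let $C\le A$ be either trivial or an infinite cyclic maximal
abelian subgroup, and let $B=C\times\Z^n$ with $n\ge1$. Then $E=A*_CB$ is an ICE
group of height $k+1$.
\end{definition}

ICE groups are limit groups. Let $T$ be the Bass--Serre tree of $E=A*_CB$. Its
edges are the cosets $xC$, and $xC$ joins the \emph{$A$-vertex} $xA$ to the
\emph{$B$-vertex} $xB$.

\begin{lemma}\label{lem:ice}
\begin{enumerate}[label=\textup{(\arabic*)}]
\item Distinct edges at an $A$-vertex have trivially intersecting stabilisers.
Hence only the identity fixes a segment of $T$ with three edges pointwise.
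\item $B$ is maximal abelian, and $A$, $B$, $C$ are root-closed in $E$.
\item Every maximal abelian subgroup of $E$ is conjugate to one of the following:
\begin{enumerate}[label=\textup{(\Roman*)}]
\item the group $B$;
\item a maximal abelian subgroup of $A$ that is not conjugate to $C$ in $A$; it
fixes no vertex of $T$ other than $A$;
\item a group $\langle h\rangle$, where $h=s_1\cdots s_\ell$, the length
$\ell\ge2$ is even, and the $s_i$ lie alternately in $A\setminus C$ and
$B\setminus C$.
\end{enumerate}
\end{enumerate}
\end{lemma}

\begin{proof}
(1) holds because $C$ is malnormal in $A$. For (2), $B$ fixes a unique vertex, so
it is its own centraliser. Also $A$ is a retract of $E$, and $C=A\cap B$.

For (3), let $P$ be maximal abelian. If $P$ contains a hyperbolic element, it
acts by translations on the axis of that element, faithfully by (1). So $P$ is
cyclic, and cyclic reduction of a generator gives (III). Otherwise $P$ fixes a
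vertex, since it is finitely generated. Then it is conjugate to $B$ or to a
maximal abelian subgroup of $A$. The latter is not conjugate to $C$, because
$C\ne B$. So it meets every $A$-conjugate of $C$ trivially and fixes no edge.
\end{proof}

\begin{lemma}\label{lem:embed}
Every limit group embeds in an ICE group.
\end{lemma}

\begin{proof}
This is a standard consequence of \ref{L2}. Finitely generated free groups are
ICE groups. So it suffices to show that extending a noncyclic centraliser $P$ of
an ICE group gives an ICE group. By Lemma~\ref{lem:ice}(3) and induction, $P$ is
conjugate to the group $B$ attached at some stage. Attach $B\times\Z^n$ at that
stage instead. The cyclic groups $C$ used at later stages meet all conjugates of
$B$ trivially, so they remain maximal abelian.
\end{proof}

\section{The finiteness theorem}

Let $E$ be a group and $\Theta\subseteq E$. A subset $F\subseteq E$ is
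\emph{$\Theta$-connected} if any two of its points are joined by a finite
sequence in $F$ whose consecutive terms $x,x'$ satisfy
$x^{-1}x'\in\Theta^{\pm1}$. This property is invariant under left translation. We
may always enlarge $\Theta$ so that $1\in\Theta=\Theta^{-1}$. For $X\subseteq E$
and a set $\cP$ of subgroups of $E$, put
\[
\cP^X=\{xPx^{-1}: x\in X,\ P\in\cP\}.
\]
If $X=MX$ for a subgroup $M$, then $M$ acts on $X$ by left multiplication and on
$\cP^X$ by conjugation.

\begin{theorem}\label{thm:model}
Let $E$ be an ICE group, $\Sigma\subseteq E$ a finite set, $\cP$ a finite set of
maximal abelian subgroups of $E$, and $r\ge1$. There is a finite set
$\Theta\subseteq E$ with the following property.

Let $M\le E$ be finitely generated with $b_1(M)\le r$, and let $X$ be a nonempty
union of at most $r$ cosets $Mx$. Then there are a coloured $M$-tree $Y$, an
equivariant map $f$ from $X$ to the black vertices, and an equivariant injection
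$\iota$ from $\cP^X$ to the white vertices, such that:
\begin{enumerate}[label=\textup{(\alph*)}]
\item the stabiliser of each white vertex is abelian and root-closed in $M$;
\item $f(x)=f(x\sigma)$ whenever $\sigma\in\Sigma$ and $x,x\sigma\in X$;
\item $f(x)$ is adjacent to $\iota(xPx^{-1})$ for all $x\in X$ and $P\in\cP$;
\item every fibre of $f$ is $\Theta$-connected.
\end{enumerate}
\end{theorem}

We call $(Y,f,\iota)$ a \emph{model} for $(M,X,\Sigma,\cP)$. The tree $Y$ need
not be minimal. The point of the theorem is that $\Theta$ does not depend on $M$
or $X$. Later sections use only the following consequence, which by
Lemma~\ref{lem:embed} also proves Theorem~\ref{thm:C}.

\begin{corollary}\label{cor:tak}
Let $H$ be a finitely generated subgroup of an ICE group $E$, and let $r\ge1$.
There is a finite set $\Theta\subseteq E$ such that every finitely generated $M$
with $H\le M\le E$ and $b_1(M)\le r$ acts on a coloured tree that satisfies
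\textup{(a)} and has a black vertex $y$ with
\[
H\le M_y=\langle M_y\cap\Theta\rangle .
\]
\end{corollary}

\begin{proof}
Take $\Sigma$ to be a finite generating set of $H$, and take $\cP=\varnothing$,
$X=M$ and $y=f(1)$. The fibre of $f$ over $y$ is $M_y$. It contains $\Sigma$ by
(b) and is generated by $M_y\cap\Theta$ by (d).
\end{proof}

\subsection{Three lemmas}

\begin{lemma}\label{lem:restrict}
Let $X\subseteq X^+\subseteq E$ be $M$-invariant, with
$|M\backslash X^+|\le q$. Let $f$ be an equivariant map on $X^+$ with
$\Theta$-connected fibres, where $1\in\Theta=\Theta^{-1}$. Then the fibres of
$f|_X$ are $\Theta^{2q+1}$-connected.
\end{lemma}

\begin{proof}
Let $F=f^{-1}(y)$ meet $X$. Two points of $F$ in the same $M$-orbit are in the
same $M_y$-orbit. So the connected graph of $\Theta$-steps in $F$ has at most $q$
vertices modulo $M_y$. Hence every point of $F$ is within $q$ steps of $F\cap X$.
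Given a path in $F$ between two points of $F\cap X$, replace each intermediate
point by a point of $F\cap X$ within $q$ steps of it.
\end{proof}

\begin{lemma}\label{lem:cross}
Suppose that Theorem~\ref{thm:model} holds for the ICE group $A$. Let $P\ne P'$
be maximal abelian subgroups of $A$, and let $r\ge1$. There is a number $N$ such
that
\[
|M\backslash(MP\cap MP')|\le N
\]
for every finitely generated $M\le A$ with $b_1(M)\le r$.
\end{lemma}

\begin{proof}
Put $k=2r+2$. Let $\Theta$, with $1\in\Theta=\Theta^{-1}$, be given by
Theorem~\ref{thm:model} for $\Sigma=\varnothing$, $\cP=\{P,P'\}$ and the
parameter $k$. We show that $N=k|\Theta|$ works.

If not, we can choose $x_1,\dots,x_k\in MP\cap MP'$ one at a time so that
$x_j\notin Mx_i\Theta$ for $i\ne j$. Take a model for $X=\bigcup Mx_i$. We may
assume that $M\backslash Y$ is finite. By (d), each fibre of $f$ lies in a single
coset $Mx_i$. So the vertices $f(x_i)$ have distinct images $y_i$ in
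$M\backslash Y$.

The groups $Q_i=x_iPx_i^{-1}$ are all $M$-conjugate to $P$, so the vertices
$\iota(Q_i)$ have a common image $u$ in $M\backslash Y$. In the same way the
groups $Q_i'=x_iP'x_i^{-1}$ give a vertex $u'$. By (c), every $y_i$ is adjacent
to $u$ and to $u'$. If $u\ne u'$, then
$b_1(M)\ge b_1(M\backslash Y)\ge k-1>r$, a contradiction. So $u=u'$.

Delete $u$ and its edges from $M\backslash Y$, and let $\Delta$ range over the
components that contain some $y_i$. Let $n_\Delta$ be the number of edges joining
$\Delta$ to $u$. Then $\sum n_\Delta\ge k$. Collapse each $\Delta$ to a vertex,
with vertex group $M_\Delta$. The cycles of the resulting graph give
$\sum(n_\Delta-1)$ linearly independent homomorphisms $M\to\Z$ that vanish on
every $M_\Delta$.

Suppose that $n_\Delta=1$, and let $y_i\in\Delta$. Let $e$ be the edge from
$f(x_i)$ to $\iota(Q_i)$, so that $M_e\le Q_i$. Some $m\in M$ carries $e$ to the
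edge from $f(x_i)$ to $\iota(Q_i')$. Then $m$ fixes $f(x_i)$, and $m\notin Q_i$
because $mQ_im^{-1}=Q_i'\ne Q_i$. We may take $M_\Delta$ to contain the
stabiliser of $f(x_i)$. If $M_e=1$, map $M_\Delta$ onto a free group in which $m$
survives. If $1\ne g\in M_e$, map $M_\Delta$ onto a free group in which $[m,g]$
survives; this free group is nonabelian and the image of $M_e$ is cyclic. In both
cases we obtain a nonzero homomorphism $M_\Delta\to\Z$ that kills $M_e$. It
extends to $M$, vanishing on all other vertex groups.

All these homomorphisms are linearly independent. Thus
\[
b_1(M)\ge\sum_\Delta\max(1,n_\Delta-1)\ge k/2>r,
\]
a contradiction.
\end{proof}

Now let $E=A*_CB$, and let $M$, $X$, $r$ be as in Theorem~\ref{thm:model}. A
point $x\in E$ \emph{lies over} the edge $xC$ of $T$. An edge is \emph{marked} if
a point of $X$ lies over it. Let $T_X$ be the convex hull of the marked edges. A
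vertex of $T_X$ is \emph{plain} if its $M$-stabiliser is trivial, its valence in
$T_X$ is $2$, and it is not an endpoint of a marked edge.

\begin{lemma}\label{lem:count}
For every vertex $v$ of $T_X$, the group $M_v$ is finitely generated and
$b_1(M_v)\le r$. The number of $M$-orbits of edges of $T_X$ that have a non-plain
endpoint is bounded in terms of $r$.
\end{lemma}

\begin{proof}
The graph of groups $Z=M\backslash T_X$ is finite with cyclic edge groups, so its
vertex groups are finitely generated. Let $Z_1$ be the subgraph of vertices and
edges with nontrivial groups. We have $b_1(Z_1)\le b_1(Z)\le r$. The
Mayer--Vietoris sequence gives
\[
r\ \ge\ b_1(Z)+\sum_{v\in Z_1}b_1(M_v)-\#\{\text{edges of }Z_1\}
\ \ge\ b_0(Z_1)+\sum_{v\in Z_1}\bigl(b_1(M_v)-1\bigr).
\]
A nontrivial limit group has $b_1\ge1$. A noncyclic one is free abelian or maps
onto a nonabelian free group, so it has $b_1\ge2$. Therefore $b_1(M_v)\le r$ for
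all $v$, the graph $Z_1$ has at most $r$ components, and at most $r$ vertex groups
are noncyclic.

Consider a leaf of $Z$ whose group is cyclic or trivial. Edge groups are
root-closed, so either the leaf is a component of $Z_1$, or its group equals the
incident edge group. In the second case it lifts to a leaf of $T_X$, which is an
endpoint of a marked edge. So $Z$ has at most $r+r+2r$ leaves. Since
$\sum_v(\operatorname{val}(v)-2)=2b_1(Z)-2$, all valences in $Z$ are bounded, and
so is the number of vertices of valence other than $2$.

It remains to bound the number of vertices of $Z_1$. By Lemma~\ref{lem:ice}(1),
an $A$-vertex with cyclic group meets at most one edge of $Z_1$. So a $B$-vertex
of $Z_1$ is either the only $B$-vertex of its component or is adjacent to a
vertex with noncyclic group. This bounds the number of $B$-vertices of $Z_1$.
Every $A$-vertex of $Z_1$ is adjacent to one of these or is a component of $Z_1$.
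\end{proof}

\subsection{Proof of Theorem~\ref{thm:model}}
We use induction on the height. For $E=1$, let $Y$ be a single black vertex. Now
let $E=A*_CB$, and assume the theorem for $A$. Below, \emph{bounded} means
bounded in terms of $E,\Sigma,\cP,r$, independently of $M$ and $X$.

\step{Step 1: normalisation.}
Choose a set $\cP_0$ of representatives of the conjugacy classes that meet $\cP$,
each of type (I), (II) or (III) in Lemma~\ref{lem:ice}. Choose a finite symmetric
generating set $S$ of $E$, with $1\in S\subseteq A\cup B$, containing the letters
$s_i$ of all members of $\cP_0$ of type (III). Choose $\rho$ such that
$\Sigma\subseteq S^\rho$ and every $P\in\cP$ has the form
$\sigma P_0\sigma^{-1}$ with $\sigma\in S^\rho$ and $P_0\in\cP_0$.

The set $XS^\rho$ has boundedly many $M$-orbits. In a model for
$(M,XS^\rho,S,\cP_0)$ we have $f(x)=f(x\sigma)$ for all $x\in X$ and
$\sigma\in S^\rho$. By Lemma~\ref{lem:restrict}, it restricts to a model for
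$(M,X,\Sigma,\cP)$. So we may assume that $\Sigma=S$ and $\cP=\cP_0$.

\step{Step 2: the subgroups of type (III).}
Let $\Lambda\subseteq\cP^X$ be the set of groups $Q=x\langle h\rangle x^{-1}$
with $x\in X$ and $\langle h\rangle\in\cP$ of type (III), say
$h=s_1\cdots s_\ell$. The members of $\cP$ are self-normalising and pairwise
non-conjugate, so $Q$ determines $h$ and the coset $x\langle h\rangle$. Define
$(x_j)_{j\in\Z}$ by $x_0=x$ and $x_j=x_{j-1}s_j$, with the indices of $s$ read
modulo $\ell$. Up to a shift by a multiple of $\ell$, this sequence depends only
on $Q$. The edges $x_jC$ are the consecutive edges of the axis of $Q$.

Let $\lambda_Q$ be the set of those $x_j$ for which $j$ lies in the convex hull
of $\{i\in\ell\Z: x_i\in X\}$. Let $\alpha_Q$ be the corresponding subpath of the
axis, which may be infinite. Then $\alpha_Q\subseteq T_X$, and any end edge of
$\alpha_Q$ is marked. Both $\lambda_Q$ and $\alpha_Q$ depend $M$-equivariantly on
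$Q$.

Let $D=2\ell_{\max}+3$, where $\ell_{\max}$ is the largest length $\ell$ that
occurs, or $0$ if there is none. We claim:
\begin{equation}\label{eq:overlap}
\text{for distinct $Q,Q'\in\Lambda$, the paths $\alpha_Q,\alpha_{Q'}$ share fewer
than $D$ edges.}
\end{equation}
Otherwise, choose generators $g,g'$ of $Q,Q'$ that translate in the same
direction along a common segment of $D$ edges. Then $gg'$ and $g'g$ agree on its
first three edges. By Lemma~\ref{lem:ice}(1), $g$ and $g'$ commute, so $Q=Q'$.

\step{Step 3: shallow edges and corridors.}
Call an edge of $T_X$ \emph{deep} if every vertex of $T_X$ within distance $D$ of
it is plain, and \emph{shallow} otherwise. Marked edges are shallow. We have:
\begin{equation}\label{eq:near}
\text{boundedly many $M$-orbits of edges of $T_X$ are shallow or meet a shallow
edge.}
\end{equation}
Indeed, such an edge ends a segment of length at most $D+2$ that starts at a
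non-plain vertex and has only plain interior vertices. This segment is determined
by its first oriented edge and its length, so Lemma~\ref{lem:count} applies.

Let $T_0$ be the union of the shallow edges. A \emph{corridor} is a component of
the union of the deep edges. The vertices of a corridor are plain. Since
$M\backslash T_X$ is finite, $T_X$ lies in a finite neighbourhood of the marked
edges. So each corridor is a finite segment joining two components of $T_0$. Its
$M$-stabiliser is trivial, since the square of any element of the stabiliser
fixes a plain vertex.

Suppose that $\alpha_Q$ contains a deep edge $e$. As $\alpha_Q$ can end only at a
marked edge, it contains the segment of $2D+1$ edges of $T_X$ centred at $e$.
Together with \eqref{eq:overlap}, this gives:
\begin{equation}\label{eq:corr}
\parbox{0.85\textwidth}{at most one path $\alpha_Q$ contains an edge of a given
corridor, and such a path contains the whole corridor and the shallow edge at
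each of its ends.}
\end{equation}

\step{Step 4: enlarging $X$.}
We claim that the points of $\bigcup_{Q\in\Lambda}\lambda_Q$ lying over shallow
edges form boundedly many $M$-orbits.

Let $x\in\lambda_Q\setminus X$ be such a point. Both of its neighbours in the
sequence lie in $\lambda_Q$, and one of them is $xa$ with
$a\in(S\cap A)\setminus C$. The edge $xaC$ lies in $T_X$ and meets the shallow
edge $xC$. By \eqref{eq:near}, there are boundedly many possibilities for the
triple $(a,MxC,MxaC)$. It suffices to bound the number of orbits $Mx$ with a
given triple.

If $C=1$, there is only one. Let $C\ne1$. Fix one point $z$ with the given
triple, and put $v=zA$ and $M'=z^{-1}M_vz\le A$. Any point with this triple has an
$M$-translate $x\in zC$. The edges $xaC$ and $zaC$ lie in the same $M$-orbit and
have the same $A$-endpoint $v$, so they lie in the same $M_v$-orbit. Hence
\[
z^{-1}x\in M'C\cap M'\,aCa^{-1}.
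\]
We have $aCa^{-1}\ne C$, and $b_1(M')\le r$ by Lemma~\ref{lem:count}. So
Lemma~\ref{lem:cross} bounds the number of cosets $M'z^{-1}x$, and hence the
number of orbits $Mx$. This proves the claim.

Let $X^+$ consist of $X$, the points counted in the claim, and one orbit of
points lying over each orbit of shallow edges. Then $M\backslash X^+$ has bounded
size, and the edges $xC$ with $x\in X^+$ are exactly the shallow edges.

\step{Step 5: replacing $T_0$ by a coloured forest.}
Let $\cP_A$ consist of the members of $\cP$ of type (II), together with $C$ if
$C\ne1$. Let $v=gA$ be an $A$-vertex of $T_0$, and put $X_v=X^+\cap gA$. Then
$|M_v\backslash X_v|\le|M\backslash X^+|$ and $b_1(M_v)\le r$. Apply the induction
hypothesis to
\[
(g^{-1}M_vg,\ g^{-1}X_v,\ S\cap A,\ \cP_A)
\]
and translate back by $g$. We get a coloured $M_v$-tree $Y_v$ with maps $f_v$ on
$X_v$ and $\iota_v$ on $\cP_A^{X_v}$. The fibres of $f_v$ are
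$\Theta_A$-connected, for a finite set $\Theta_A$ independent of $M$, $X$ and
$v$. Do this for one $v$ in each $M$-orbit and extend equivariantly.

For each shallow edge $e=xC$ at $v$, define a white vertex $y_e$ of $Y_v$ as
follows. If $C\ne1$, put $y_e=\iota_v(xCx^{-1})$. If $C=1$, let $y_e$ be a new
white leaf attached to $f_v(x)$. In both cases $e\mapsto y_e$ is equivariant and
injective, and $y_e$ is adjacent to $f_v(x')$ for every $x'\in X^+$ lying over
$e$.

In $T_0$, replace each $A$-vertex $v$ by $Y_v$, attaching each edge $e$ at $y_e$.
Then collapse the original edges of $T_0$. The effect is that each $B$-vertex $w$
is merged with the vertices $y_e$ of its edges into one white vertex, which we
still call $w$. Distinct $B$-vertices remain distinct. We obtain a coloured
$M$-forest whose components correspond to those of $T_0$. It satisfies (a), by the
induction hypothesis and Lemma~\ref{lem:ice}(2).

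For $x\in X^+$, define $f(x)=f_{xA}(x)$. This vertex is adjacent to the white
vertex $xB$. If $B\in\cP$, put $\iota(xBx^{-1})=xB$. If $P\in\cP$ has type (II),
put $\iota(xPx^{-1})=\iota_{xA}(xPx^{-1})$. This is well defined because
$xPx^{-1}$ fixes only the vertex $xA$ of $T$. It is not one of the $y_e$, because
$P$ is not conjugate to $C$ in $A$. So $\iota$ is injective, and (c) holds for
types (I) and (II).

Let $x,xs\in X^+$ with $s\in S$. If $s\in A$, then $f(x)=f(xs)$ already. If
$s\in B$, then $f(x)$ and $f(xs)$ are both adjacent to $xB$, and we fold these two
edges. Performing all these folds gives a coloured forest $Y_0$ with the same
white vertices and the same set of components. We keep the names $f$ and $\iota$.
Now
\begin{equation}\label{eq:const}
f(x)=f(xs)\quad\text{whenever $s\in S$ and $x,xs\in X^+$.}
\end{equation}
Each new fibre of $f$ is a union of old fibres linked by $S$-steps, so it is
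$(\Theta_A\cup S)$-connected.

\step{Step 6: joining the components.}
Let $\overline T$ be the tree whose vertices are the components of $T_0$ and
whose edges are the corridors. A \emph{connector} is either a group
$Q\in\Lambda$ or a corridor that lies in no $\alpha_Q$. Each connector determines
a subtree of $\overline T$: the image of $\alpha_Q$, which may be a single vertex,
or the corridor itself. By \eqref{eq:corr}, these subtrees partition the edges of
$\overline T$. Replace each of them by a star with a new centre, joined to all
vertices of the subtree. The result is again a tree. Its vertices are the
components of $T_0$ and the connectors.

In this tree, replace each component of $T_0$ by the corresponding component of
$Y_0$, and colour the connectors white. We must say where the edges of the stars
are attached.
\begin{itemize}[leftmargin=2em]
\item A corridor has trivial stabiliser, so we may attach its two edges
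equivariantly to arbitrary black vertices of the two components.
\item Let $Q\in\Lambda$, and let $U$ be a component of $T_0$ that meets
$\alpha_Q$. Then $\alpha_Q\cap U$ is a path of shallow edges, and it has at least
one edge by \eqref{eq:corr}. The points of $\lambda_Q$ lying over it belong to
$X^+$, and consecutive ones differ by an element of $S$. By \eqref{eq:const}, they
have a common image under $f$. Attach the edge from $Q$ to this black vertex.
\end{itemize}
This gives a coloured $M$-tree $Y$. For $Q\in\Lambda$, let $\iota(Q)$ be the
connector $Q$. Its stabiliser is $M\cap Q$, so (a) still holds. If $x\in X$ and
$Q=x\langle h\rangle x^{-1}$, then $x\in\lambda_Q$ and $x$ lies over a shallow
edge. So $f(x)$ is adjacent to $\iota(Q)$, which is (c) for type (III).

Finally, restrict $f$ to $X$ and $\iota$ to $\cP^X$. Property (b) follows from
\eqref{eq:const}. By Lemma~\ref{lem:restrict}, property (d) holds with
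$\Theta=(\Theta_A\cup S)^{2q+1}$, where $q$ is the bound for $|M\backslash X^+|$
from Step 4. This set does not depend on $M$ or $X$. \qed

\section{Certificates of closedness}

In this section and the next, $\V$ is an extension-closed pseudovariety
containing a nontrivial group, and every group carries its pro-$\V$ topology. All
homomorphisms are then continuous. Let $\pi$ be the nonempty set of primes $p$
with $\Z/p\in\V$. Every group in $\V$ is a $\pi$-group, and $\V$ contains all
finite $p$-groups for $p\in\pi$. Hence free groups and limit groups are
residually $\V$.

Call a subgroup $M\le K$ \emph{full} if the topology of $K$ induces the topology
of $M$. Open subgroups are closed and full. To see the latter, let
$N_1\trianglelefteq N\trianglelefteq K$ with $K/N$ and $N/N_1$ in $\V$. The normal
core $N_2$ of $N_1$ in $K$ is a finite intersection of conjugates of $N_1$. So
$N/N_2\in\V$, and $K/N_2\in\V$ because $\V$ is extension-closed.

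The next two lemmas are of a standard kind; we include proofs.

\begin{lemma}\label{lem:abelian}
An abelian subgroup $Q$ of a limit group $K$ is full. Its closure consists of the
$g\in K$ such that $g^n\in Q$ for some $n\ge1$ with no prime factor in $\pi$. In
particular, root-closed abelian subgroups are closed.
\end{lemma}

\begin{proof}
This is clear if $Q=1$. For $K=\Z^d$ it follows from the elementary divisor
theorem. In general, let $P$ be the centraliser of $Q\ne1$. It is free abelian of
finite rank and root-closed, and it is closed because $K$ is Hausdorff. So it
suffices to show that $P$ is full.

A nontrivial element of a free group has arbitrarily large order in finite
$p$-quotients, for every $p$. So cyclic subgroups of free groups are full. Since
$P$ has finite rank, there are finitely many homomorphisms $\varphi_i$ from $K$ to
free groups that together embed $P$ in the free abelian group
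$\prod_i\varphi_i(P)$. Each $\varphi_i(P)$ is cyclic, so this embedding is
continuous for the topology induced on $P$ by $K$. Its image is full, by the case
of $\Z^d$. Hence $P$ is full in $K$.
\end{proof}

\begin{lemma}\label{lem:vertex}
Let $K$ be the fundamental group of a finite graph of groups. If all edge groups
are closed and full in $K$, then so are all vertex groups.
\end{lemma}

\begin{proof}
Let $Y$ be the Bass--Serre tree and $v$ a vertex of $Y$.

\emph{Fullness.} Let $U$ be an open normal subgroup of $K_v$. There are finitely
many $K_v$-orbits of edges at $v$, and edge groups are full. So there is an open
normal subgroup $N$ of $K$ with $N_e\le U$ for all edges $e$ at $v$. The natural
map $N_v\to K_v/U$ kills these groups $N_e$. It therefore extends to a
homomorphism $\psi\colon N\to K_v/U$ that kills the other vertex groups and the
stable letters of $N\backslash Y$. The kernel of $\psi$ is open in $N$, hence in
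$K$, and $K_v\cap\ker\psi\le U$.

\emph{Closedness.} Let $g\notin K_v$, and let $e_1,\dots,e_n$ be the geodesic from
$v$ to $gv$. Let $u_j$ be the common vertex of $e_j$ and $e_{j+1}$. If
$e_{j+1}=k_je_j$ with $k_j\in K_{u_j}$, then $k_j\notin K_{e_j}$. Since edge
groups are closed, there is an open normal subgroup $N$ of $K$ with
$k_j\notin NK_{e_j}$ for all such $j$. Thus, for every $j$, no element of
$N_{u_j}$ carries $e_j$ to $e_{j+1}$.

Let $R\trianglelefteq K$ be generated by the groups $N_u$ for all vertices $u$.
Since $R$ is generated by elliptic elements, $R\backslash Y$ is a tree. In
particular it has no loops, so an element of $R$ carrying $e_j$ to $e_{j+1}$ would
fix $u_j$. Hence the geodesic projects to a reduced path in $R\backslash Y$, and
$g\notin RK_v$.

The group $N/R$ acts freely on $R\backslash Y$, so it is free. It is open in
$K/R$, so $K/R$ is residually $\V$. The subgroup $RK_v/R$ is finite, hence closed.
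So $RK_v$ is a closed subgroup of $K$ that contains $K_v$ but not $g$.
\end{proof}

\begin{definition}
Let $\sqsubseteq$ be the smallest relation on pairs $M\le K$ of limit groups that
satisfies the following rules.
\begin{enumerate}[label=(R\arabic*),leftmargin=3em]
\item\label{R1} If $M$ is open in $K$, then $M\sqsubseteq K$.
\item\label{R2} If $M$ is abelian and closed in $K$, then $M\sqsubseteq K$.
\item\label{R3} If $M\sqsubseteq K'$ and $K'\sqsubseteq K$, then $M\sqsubseteq K$.
\item\label{R4} If $K$ is the fundamental group of a finite graph of finitely
generated groups, and $K_e\sqsubseteq K$ for every edge $e$, then
$K_v\sqsubseteq K$ for every vertex $v$.
\end{enumerate}
\end{definition}

Lemmas~\ref{lem:abelian} and \ref{lem:vertex} give the following, by induction on
the number of rules applied.

\begin{proposition}\label{prop:sound}
If $M\sqsubseteq K$, then $M$ is finitely generated, closed and full in $K$. \qed
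\end{proposition}

\section{The structure of the closure}

By Proposition~\ref{prop:sound}, the next theorem implies Theorem~\ref{thm:B}.

\begin{theorem}\label{thm:main}
If $H$ is a finitely generated subgroup of a limit group $G$, then
$\Cl_\V(H,G)\sqsubseteq G$.
\end{theorem}

\begin{proof}
Embed $G$ in an ICE group $E$, and use induction on the height of $E$. Height $0$
is trivial. Let $E=A*_CB$, with Bass--Serre tree $T$, and assume the theorem for
all finitely generated subgroups of $A$ in place of $G$. Fix generators
$h_1,\dots,h_m$ of $H$, with $m\ge1$, and a vertex $v_0$ of $T$. Put
\[
L=\Cl_\V(H,G),\qquad \ell=\sum_{i=1}^m d(v_0,h_iv_0),\qquad r=m+4\ell .
\]

\step{Claim.} \emph{For every finitely generated $K$ with $H\le K\le E$, there is
a subgroup $M$ with $H\le M\sqsubseteq K$ and $b_1(M)\le r$.}

\smallskip
The convex hull of $Kv_0$ in $T$ presents $K$ as the fundamental group of a finite
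graph of finitely generated groups, based at the image of $v_0$. The edge groups
are abelian and root-closed in $K$. Each $h_i$ is represented by a word
$g_0e_1g_1\cdots e_ng_n$, where $e_1\cdots e_n$ is the projection of the geodesic
$[v_0,h_iv_0]$ and the $g_j$ lie in vertex groups. In total there are $m+\ell$
elements $g_j$.

Let $\Delta$ be the union of these projected paths. It is a connected subgraph
with at most $\ell$ edges. Let $K_\Delta\le K$ be the fundamental group of the
corresponding subgraph of groups. Collapsing $\Delta$ and using
Lemma~\ref{lem:abelian}, \ref{R2} and \ref{R4}, we get $K_\Delta\sqsubseteq K$.
In the same way, $K_v\sqsubseteq K_\Delta$ for each vertex $v$ of $\Delta$.

For each such $v$, let $H_v\le K_v$ be generated by the elements $g_j$ that occur
at $v$ and by the groups of the edges of $\Delta$ at $v$. Edge groups are cyclic,
so the groups $H_v$ need at most $m+3\ell$ generators in total. Put
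$M_v=\Cl_\V(H_v,K_v)$. Then $M_v\sqsubseteq K_v$, by the induction hypothesis at
an $A$-vertex and by \ref{R2} at a $B$-vertex. In particular $M_v$ is full in
$K_v$, so $H_v$ is dense in $M_v$ for the topology of $M_v$. Thus $H_v$ maps onto
$H_1(M_v;\Fp)$ for $p\in\pi$. It follows that
\[
\sum_{v} b_1(M_v)\le m+3\ell .
\]

In the graph of groups over $\Delta$, replace each $K_v$ by $M_v$ and keep the
edge groups. Let $M$ be the fundamental group of the result. Then
$b_1(M)\le\sum_vb_1(M_v)+b_1(\Delta)\le r$. Compare the presentations of $M$ and
$K_\Delta$ with respect to a maximal tree of $\Delta$. They show that $K_\Delta$
is obtained from $M$ by amalgamating $K_v$ along $M_v$, for each $v$. That is,
$K_\Delta$ is the fundamental group of a star of groups with central group $M$,
leaf groups $K_v$ and edge groups $M_v$. So $M$ is a subgroup of $K_\Delta$, and
it contains every $h_i$. Since $M_v\sqsubseteq K_v\sqsubseteq K_\Delta$, rules
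\ref{R3} and \ref{R4} give $M\sqsubseteq K_\Delta\sqsubseteq K$. This proves the
claim.

\medskip
Let $\Theta$ be given by Corollary~\ref{cor:tak} for $H$ and $r$. The group $L$ is
the intersection of the open subgroups of $G$ that contain $H$. As $\Theta$ is
finite, one of them, say $K$, satisfies $K\cap\Theta=L\cap\Theta$. Take $M$ from
the claim. Then $M\sqsubseteq G$ by \ref{R1} and \ref{R3}. So $M$ is closed in
$G$, and $L\le M\le K$. Corollary~\ref{cor:tak} gives a coloured $M$-tree $Y$,
which we may assume to have finite quotient, and a black vertex $y$ with
\[
H\le M_y\le\langle K\cap\Theta\rangle\le L .
\]

For each edge $e$ of $Y$, let $Q_e$ be the closure of $M_e$ in $M$. Let $w$ be the
white endpoint of $e$. By (a) and Lemma~\ref{lem:abelian}, $M_w$ is abelian and
closed, so $Q_e\le M_w$. Fold $e$ with $ge$, for all edges $e$ and all $g\in Q_e$.
This gives an $M$-tree $Y'$ with finite quotient.

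Since $Q_{ge}=gQ_eg^{-1}$ for all $g\in M$, the edges identified with $e$ are
exactly those of the orbit $Q_ee$. So the image of $e$ in $Y'$ has stabiliser
$Q_e$, which is abelian and closed. Let $J$ be the stabiliser of the image of $y$.
By \ref{R2} and \ref{R4}, $J\sqsubseteq M$. Hence $J\sqsubseteq G$.

We show that $J=L$. Since $J$ is closed in $G$ and contains $H$, we have $L\le J$.
Conversely, let $u\in Ly$ and let $e$ be an edge at $u$. Then $M_e\le M_u\le L$,
and so $Q_e\le L$ because $L$ is closed in $M$. Each fold therefore identifies a
vertex of $Ly$ only with another vertex of $Ly$. So $Jy\subseteq Ly$, and
$J\le LM_y=L$.
\end{proof}

\section{The algorithms}\label{sec:alg}

\begin{lemma}\label{lem:enum}
Let $\V$ be nontrivial and extension-closed. Given a finite presentation of a
limit group $G$ and an algorithm for membership in $\V$, one can enumerate all
finite sets of words that generate a subgroup $L\sqsubseteq G$.
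\end{lemma}

\begin{proof}
A derivation of $L\sqsubseteq G$ consists of finitely many applications of the
rules, and all groups in it are finitely generated subgroups of $G$. By \ref{L3},
we can compute presentations of such subgroups and decide inclusions between
them. So it suffices to show that a correct application of each rule can be
confirmed in finite time.

For \ref{R1}, search for a homomorphism from $K$ to a group in $\V$ whose kernel
lies in $M$. Generators of the kernel are given by the Reidemeister--Schreier
process.

For \ref{R2}, check that $M$ is abelian. If $M\ne1$, compute the centraliser $P$
in $K$ of a nontrivial element of $M$. By Lemma~\ref{lem:abelian}, $M$ is closed
if and only if the torsion subgroup of $P/M$ lies in $\V$.

Rule \ref{R3} needs no further check.

For \ref{R4}, search through the following data: a finite graph with a maximal
tree, a finitely generated subgroup of $K$ for each vertex and each edge, and an
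element of $K$ for each stable letter. Check the inclusions needed for these data
to define a graph of groups. Its fundamental group has a computable finite
presentation and a natural homomorphism to $K$. If this is an isomorphism, a
search finds its inverse.

Run these checks in parallel over all candidate derivations.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:A}]
We use the following observation for finitely generated $H\le L\le G$. Every
proper subgroup of a finite $p$-group lies in a normal subgroup of index $p$. So
$H$ is dense in $L$, for the pro-$p$ topology of $L$, if and only if
\begin{equation}\label{eq:dense}
H\longrightarrow H_1(L;\Fp)\quad\text{is onto.}
\end{equation}
In that case $L\le\Cl_p(H,G)$, because the inclusion $L\to G$ is continuous.
Condition \eqref{eq:dense} is decided by linear algebra from a presentation of
$L$.

\emph{The pro-$p$ closure.} Let $\V$ be the pseudovariety of finite $p$-groups.
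Enumerate the subgroups $L\sqsubseteq G$, and output the first one that contains
$H$ and satisfies \eqref{eq:dense}. Such an $L$ is closed by
Proposition~\ref{prop:sound} and lies in $\Cl_p(H,G)$, so it equals $\Cl_p(H,G)$.
The search terminates: $\Cl_p(H,G)$ is enumerated by Theorem~\ref{thm:main}, and
it satisfies \eqref{eq:dense} because it is full.

\emph{The pro-nilpotent closure.} A subgroup of a finite nilpotent group is the
direct product of its projections to the Sylow subgroups. Hence, as observed in
\cite{MSW} for free groups,
\[
\Cl_\nil(H,G)=\bigcap_{q\text{ prime}}\Cl_q(H,G).
\]
Compute $L=\Cl_2(H,G)$. The finitely generated abelian group $L/H[L,L]$ has no
quotient of order $2$, so it is finite. Compute its order $n$. For every prime
$q\nmid n$, the group $H$ maps onto $H_1(L;\mathbb F_q)$, so $L\le\Cl_q(H,G)$.
Therefore
\[
\Cl_\nil(H,G)=L\cap\bigcap_{q\mid n}\Cl_q(H,G).
\]
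This is a finite intersection of finitely generated subgroups that we can
compute. By \ref{L3}, we can compute a finite generating set of it, and finite
presentations of both closures.
\end{proof}

For other pseudovarieties, such as the finite solvable groups, the same search
reduces the computation of closures to the recognition of dense subgroups.

\begin{corollary}
Let $\V$ be a nontrivial extension-closed pseudovariety with decidable
membership. Pro-$\V$ closures of finitely generated subgroups of limit groups are
uniformly computable if and only if pro-$\V$ denseness of such subgroups is
uniformly decidable.
\end{corollary}

\begin{proof}
If denseness is decidable, use it in place of \eqref{eq:dense} in the search
above. Conversely, compute the closure and test whether it contains the
generators of $G$.
\end{proof}

\section{The hypotheses are needed}\label{sec:sharp}

Theorem~\ref{thm:B} fails for general pseudovarieties. If $\V$ is the class of
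finite abelian groups, the closure of the trivial subgroup of a free group of rank
$2$ is the commutator subgroup, which is not finitely generated. The classical
fibre product construction shows that limit groups cannot be replaced by finitely
presented residually free groups.

\begin{proposition}
Let $F$ be free of rank $2$. For every prime $p$, some finitely generated subgroup
of $F\times F$ has a pro-$p$ closure that is not finitely generated.
\end{proposition}

\begin{proof}
Let $F=\langle a,t\rangle$. Put $m=p+1$ and $n=2p+1$, which are coprime. Let $R$
be the normal closure of $w=ta^mt^{-1}a^{-n}$, and let $\overline R$ be its
pro-$p$ closure in $F$. The subgroup $H=\{(u,v):u^{-1}v\in R\}$ is generated by
$(a,a)$, $(t,t)$ and $(1,w)$. For $N\trianglelefteq F$ we have
$H(N\times N)=\{(u,v):u^{-1}v\in RN\}$. Hence
\[
\Cl_p(H,F\times F)=\{(u,v):u^{-1}v\in\overline R\}\cong\overline R\rtimes F .
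\]
If this group were finitely generated, then $F/\overline R$ would be finitely
presented.

In a finite $p$-quotient of $F/R$ we have
$\langle a^m\rangle=\langle a\rangle=\langle a^n\rangle$, so $\langle a\rangle$ is
normal. Thus every such quotient factors through the group obtained from $F/R$ by
making the conjugates of $a$ commute. This group is
$\Gamma=\Z[1/mn]\rtimes\langle t\rangle$, where $t$ acts as multiplication by
$n/m$. Since $n\equiv m\pmod p$, the group $\Gamma$ has quotients
$\Z/p^j\rtimes\Z/p^j$ for all $j$, and these separate its elements. So
$F/\overline R=\Gamma$. But $\Gamma$ is not finitely presented when $m,n\ge2$ are
coprime \cite{BS}.
\end{proof}

\end{document}
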